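\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{slashed}

\newcommand{\nn}{\nonumber\\}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\DI}[1]{\big[\!\big[\,#1\,\big]\!\big]}

\begin{document}

\title{$(g-2)_\mu$ and $Z$ Decays with Leptoquarks at Two Loops:\\ Exact QCD Corrections, Resummation and Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar leptoquarks that couple to both chiralities of the top quark generate enhanced lepton dipole moments together with shifts of the leptonic $Z$ couplings. The correlation between these effects has been limited by the $Z$ vertex, which was known at one loop with leading-logarithmic improvement. We compute the two-loop QCD correction to its $m_t^2$-enhanced part for any ratio of the top and leptoquark masses. The result contains only logarithms. We also obtain the exact mass dependence of the two-loop dipole amplitude, which reproduces the three limits known before, and we resum both amplitudes at next-to-leading-logarithmic accuracy in QCD. For leptoquark masses of 2--10~TeV, the shift of the $Z$ coupling is 8--10\% larger than in the leading-logarithmic approximation, and the dipole amplitude is 11--12\% larger. Eliminating the Yukawa couplings gives the minimal violation of $\mu$--$e$ universality in $Z$ decays that must accompany a given muon dipole moment, now at next-to-leading order in QCD.
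\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Direct searches have pushed new coloured particles above the TeV scale, where precision measurements with leptons remain sensitive to them. A prominent example is the anomalous magnetic moment (AMM) of the muon. The final Fermilab result~\cite{FNAL} and the 2025 Standard Model (SM) prediction~\cite{WP25} give
\begin{equation}
a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}\,.
\label{amu}
\end{equation}
The former anomaly has thus become a constraint, to be combined with searches for electric dipole moments (EDMs) and lepton flavour violation and with data from a future $Z$ factory.

Two scalar leptoquarks contribute to the AMM with an $m_t/m_\mu$ enhancement~\cite{early}:
\begin{itemize}
\item the weak singlet $\Phi_1$, also called $S_1$;
\item the weak doublet $\Phi_2$, also called $R_2$.
\end{itemize}
Top--leptoquark loops also shift the $Z$ couplings to leptons by terms of order $m_t^2/M^2$, where $M$ is the leptoquark mass~\cite{earlyZ}. Coluccio Leskow, Crivellin, D'Ambrosio and M\"uller~\cite{source} pointed out that the two effects are correlated, and studied the correlation at one loop and leading power in $m_t^2/M^2$.

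The one-loop analysis has since been completed. Ref.~\cite{Arnan} gives the $Z$ and $W$ vertices with the full top-mass dependence and the $m_Z^2/M^2$ terms, and Ref.~\cite{CGMS} includes leptoquark mixing. The one-loop matching onto the SM effective field theory (SMEFT) is known~\cite{SMEFTmatch}, and it was combined with leading-logarithmic (LL) running for the dipole moments in Ref.~\cite{ADJMSS}. Two-loop running in the effective theories has become available as well~\cite{twoloopRG}.

Less is known about the matching at the next order. The $O(\alpha_s)$ corrections to the semileptonic four-fermion operators were computed in Ref.~\cite{ACG}. The work closest to ours is that of Delle Rose, Marzo and Marzola~\cite{DMM}, who obtained the two-loop $O(\alpha_s)$ dipole amplitude for a fermion much lighter than, degenerate with, or much heavier than the scalar. To our knowledge the corresponding correction to the $Z$ vertex has not been calculated. It is needed because the vertex is quadratic in $m_t$. At $M=2$~TeV, replacing the running mass $m_t(M)$ by the pole mass changes the one-loop result by 40\%.

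In this article we calculate that correction, extend the dipole amplitude of Ref.~\cite{DMM} to arbitrary masses, and resum both at next-to-leading-logarithmic (NLL) accuracy. Section~\ref{model} states the results, Sec.~\ref{analysis} applies them to the correlation, and Sec.~\ref{conclusions} concludes. The derivations are given in the appendices.

\section{Model and observables}
\label{model}

After electroweak symmetry breaking, the couplings of either leptoquark to the top quark and the charged leptons take the form
\begin{equation}
{\cal L}=\bar q\left(\lambda^L_iP_L+\lambda^R_iP_R\right)\ell_i\,\Phi^*+{\rm h.c.}
\label{lag}
\end{equation}
For $\Phi_1$ one has $q=t^c$ with charge $Q_q=-2/3$, and for $\Phi_2$ one has $q=t$ with $Q_q=2/3$. We work to second order in $\lambda$ and to leading order in the lepton masses.

Throughout the main text, $M$ is the pole mass, while $m=m_t(m_t)$ and $\lambda=\lambda(M)$ are $\MSb$ parameters. We abbreviate
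\begin{equation}
x=\frac{m^2}{M^2},\quad u=1-x,\quad L=-\log x,\quad a=\frac{C_F\alpha_s}{4\pi},
\end{equation}
with $C_F=4/3$ and $N_c=3$. Each loop function is expanded as $X=X_0+aX_1$.

\subsection{Dipole moments and radiative lepton decays}

In the normalization of Ref.~\cite{source}, the observables are
\begin{gather}
\delta a_{\ell_i}=\frac{m_{\ell_i}}{4\pi^2}{\rm Re}\,C_R^{ii}\,,\qquad
|d_{\ell_i}|=\frac{e}{8\pi^2}\left|{\rm Im}\,C_R^{ii}\right|,\\
{\rm Br}(\ell_i\to\ell_f\gamma)=\frac{\alpha\,m_{\ell_i}^3\tau_{\ell_i}}{256\pi^4}\left(|C_L^{fi}|^2+|C_R^{fi}|^2\right).
\end{gather}
The chirally enhanced coefficients are $C_R^{fi}=C_L^{if*}$ and
\begin{equation}
C_L^{fi}=-\frac{N_c\,m}{2M^2}\,\lambda_f^{R*}\lambda_i^L\,\big[Q_qT(x)+H(x)\big]\,.
\label{dipole}
\end{equation}
The known one-loop functions read
\begin{equation}
T_0=\frac{L}{u^2}-\frac1u\,,\qquad H_0=\frac{1+x}{2u^2}-\frac{xL}{u^3}\,.
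\end{equation}
At two loops we find (Appendix~\ref{appDip})
\begin{align}
T_1={}&-\frac{2(1+2x)}{u^3}L^2+\frac{18+x-3x^2}{u^3}L-\frac{23-7x}{u^2}\,,\label{T1}\\
H_1={}&\frac{2\,{\rm Li}_2(1-x)}{3u}+\frac{x(9+15x-x^2)}{3u^4}L^2\nn
&-\frac{9+161x-17x^2-9x^3}{6u^4}L\nn
&+\frac{25+57x-10x^2}{3u^3}\,.\label{H1}
\end{align}

To compare with Ref.~\cite{DMM}, we express all parameters in the $\MSb$ scheme at $\mu=m$, using $M^2=\bar M^2(m)[1+a(7-3L)]$. The coefficient of $a$ in $Q_qT+H$ then becomes
\begin{align}
x\ll1:&\quad Q_q(-2L^2+8L-9)-\tfrac32L+\tfrac{29}{6}+\tfrac{\pi^2}{9}\,,\nn
x=1:&\quad \tfrac56\,(1+2Q_q)\,,\nn
x\gg1:&\quad \left(7Q_q+\tfrac{10}{3}+\tfrac{\pi^2}{9}\right)/x\,.
\label{limits}
\end{align}
These expressions agree with Eqs.~(25), (21) and (17) of Ref.~\cite{DMM}, which were obtained by a different method.

\subsection{$Z$ couplings and decays}

We write the interaction as $(g_2/c_w)Z_\mu\bar\ell_f\gamma^\mu(g_L^{fi}P_L+g_R^{fi}P_R)\ell_i$, with $g=T_3-Qs_w^2$ in the SM. At zero momentum transfer, both leptoquarks give
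\begin{equation}
\delta g_{L}^{fi}=\frac{N_c\lambda_f^{L*}\lambda_i^{L}}{32\pi^2}\,xF\,,\quad
\delta g_{R}^{fi}=-\frac{N_c\lambda_f^{R*}\lambda_i^{R}}{32\pi^2}\,xF\,,
\label{dg}
\end{equation}
with $F_0=T_0$. The sign is the same for $\Phi_1$ and $\Phi_2$. Here we confirm Ref.~\cite{Arnan}, which differs from Ref.~\cite{source} in the sign for $\Phi_2$.

Our main result is the two-loop term (Appendix~\ref{appZ}),
\begin{equation}
F_1=-\frac{3(1+x)}{u^3}L^2+\frac{39-x-6x^2}{2u^3}L-\frac{49-17x}{2u^2}\,.
\label{F1}
\end{equation}
It is regular at $x=1$. For a heavy leptoquark,
\begin{equation}
F\simeq L-1+\frac{\alpha_s}{3\pi}\left(-3L^2+\frac{39}{2}L-\frac{49}{2}\right).
\label{Fsmall}
\end{equation}
For $f\neq i$ the rate of $Z\to\ell_i\ell_f$ is proportional to $|\delta g_L^{fi}|^2+|\delta g_R^{fi}|^2$, so the same function corrects the flavour-violating decays. On the $Z$ pole one has to add the terms of order $m_Z^2/M^2$. They are not enhanced by $m_t^2$ and are given at one loop in Ref.~\cite{Arnan}.

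\subsection{Resummation}

For $M\gg m$ the powers of $\alpha_sL$ should be summed. Let $A_t=\alpha_s(m)/4\pi$, $A_M=\alpha_s(M)/4\pi$ and $\eta=A_M/A_t$. With six flavours,
\begin{align}
\frac1{A_M}&=\frac1{A_t}+7L-\frac{26}{7}\log\eta\,,\label{run}\\
\rho&\equiv\frac{m_t(M)}{m}=\eta^{4/7}\left[1+\tfrac{274}{49}(A_M-A_t)\right].
\end{align}
At leading power in $x$ we obtain (Appendix~\ref{appRG})
\begin{align}
F={}&\big(1-\eta^{1/7}\big)\Big(\frac1{A_t}-\frac{548}{49}+\frac{262}{21}\eta\Big)\nn
&+\frac{955}{588}\big(1-\eta^{8/7}\big)-\rho^2(1+33A_M)+\frac{A_t}{3}\,,\label{FNLL}\\
T={}&\frac{3}{13}\big(\eta^{-3/7}-\eta^{4/21}\big)\Big(\frac1{A_t}-\frac{274}{49}+\frac{2066}{147}\eta\Big)\nn
&+\frac{575}{196}\big(\eta^{4/21}-\eta^{4/7}\big)\nn
&-\rho\Big(1+\frac{95}{3}A_M\Big)+\eta^{4/21}A_t\,,\label{TNLL}\\
H={}&\rho\left[\frac12+\Big(\frac{100}{9}+\frac{4\pi^2}{27}\Big)A_M\right].\label{HNLL}
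\end{align}
These formulas contain all terms of order $L(\alpha_sL)^k$ and $(\alpha_sL)^k$ and, in addition, the complete $O(\alpha_s)$ constant. We denote this accuracy by NLL$'$. The factors multiplying $\rho^2$ and $\rho$ are the matching coefficients of the Higgs-current and photon-dipole operators at $\mu=M$, through two loops. Corrections in powers of $x$ can be added from Eqs.~\eqref{T1}, \eqref{H1} and \eqref{F1}.

\subsection{$W$ couplings}

The singlet $\Phi_1$ also changes the $W\ell_f\nu_i$ coupling, relative to its SM strength, by $-N_c\lambda_f^{L*}\lambda_i^L\,xF_W/(32\pi^2)$. At leading power, $SU(2)_L$ invariance and \eq{Fsmall} give (Appendix~\ref{appRG})
\begin{equation}
F_W\simeq L-\frac12+\frac{\alpha_s}{3\pi}\Big(-3L^2+\frac{39}{2}L-\frac{69}{4}-\frac{\pi^2}{3}\Big).
\label{FW}
\end{equation}
The one-loop part agrees with Ref.~\cite{Arnan}.

\section{Phenomenological analysis and future prospects}
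\label{analysis}

We begin with a leptoquark whose only leptonic couplings are to the second generation. Let $g_A=g_L-g_R$. Flavour-universal effects, including the shift of the Fermi constant, cancel in $g_A^\mu/g_A^e$, and \eq{dg} gives
\begin{equation}
1-\frac{g_A^\mu}{g_A^e}=\frac{N_c\,xF}{16\pi^2}\left(|\lambda^L_\mu|^2+|\lambda^R_\mu|^2\right).
\end{equation}
The AMM and the EDM together fix $|\lambda^L_\mu\lambda^R_\mu|$ through \eq{dipole}. Since $|\lambda^L_\mu|^2+|\lambda^R_\mu|^2\geq2|\lambda^L_\mu\lambda^R_\mu|$,
\begin{gather}
1-\frac{g_A^\mu}{g_A^e}\;\geq\;\kappa\,\frac{m}{m_\mu}\sqrt{(\delta a_\mu)^2+(2m_\mu d_\mu/e)^2}\,,\label{bound}\\
\kappa=\frac{F}{|Q_qT+H|}\,,
\end{gather}
with equality for $|\lambda_\mu^L|=|\lambda_\mu^R|$. This is the correlation of Ref.~\cite{source} with the couplings eliminated. The new information is the value of $\kappa$ at next-to-leading order, which also fixes the meaning of the top mass in the prefactor.

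\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{clccccc}
$M$ [TeV]& order & $F$ & $T$ & $H$ & $\kappa(\Phi_1)$ & $\kappa(\Phi_2)$\\ \hline
2 & one loop & 4.01 & 4.01 & 0.500 & 1.84 & 1.26\\
  & LL       & 3.56 & 3.67 & 0.430 & 1.77 & 1.24\\
  & NLL$'$   & 3.90 & 4.11 & 0.493 & 1.74 & 1.21\\ \hline
5 & one loop & 5.85 & 5.85 & 0.500 & 1.72 & 1.33\\
  & LL       & 4.92 & 5.16 & 0.411 & 1.62 & 1.28\\
  & NLL$'$   & 5.36 & 5.75 & 0.464 & 1.59 & 1.25\\ \hline
10& one loop & 7.23 & 7.23 & 0.500 & 1.67 & 1.36\\
  & LL       & 5.87 & 6.24 & 0.397 & 1.56 & 1.29\\
  & NLL$'$   & 6.36 & 6.91 & 0.445 & 1.53 & 1.26\\
\end{tabular}
\end{ruledtabular}
\caption{Loop functions at leading power in $x$, obtained by inserting $m=163$~GeV and $\alpha_s(m)=0.108$ into the closed formulas. LL denotes one-loop matching with one-loop QCD running: $F=(1-\eta^{1/7})/A_t-\eta^{8/7}$, $T=3(\eta^{-3/7}-\eta^{4/21})/(13A_t)-\eta^{4/7}$ and $H=\eta^{4/7}/2$, with the last term of \eq{run} omitted.}
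\label{tab}
\end{table}

Table~\ref{tab} shows the size of the corrections. LL running lowers both amplitudes, but it overestimates the reduction. Going from LL to NLL$'$ raises $F$ by 8--10\% and $|Q_qT+H|$ by 11--12\%. At 2~TeV this brings both back to within about 3\% of the one-loop values evaluated with $m_t(m_t)$ and $\lambda(M)$. That agreement is accidental, and at 10~TeV the one-loop value of $F$ is 14\% too large. The two corrections largely cancel in $\kappa$, which moves by only about 2\% between LL and NLL$'$.

For $M=2$~TeV, the coefficient $\kappa\,m/m_\mu$ is $2.7\times10^3$ for $\Phi_1$ and $1.9\times10^3$ for $\Phi_2$. A shift $\delta a_\mu=10^{-9}$, at the upper end of the $1\sigma$ range in \eq{amu}, therefore guarantees a non-universality of $2.7\times10^{-6}$ or $1.9\times10^{-6}$. A larger effect requires unequal couplings or a CP phase. Conversely, a future limit $1-g_A^\mu/g_A^e<10^{-5}$ would imply $|d_\mu|\lesssim3.5\times10^{-22}\,e\,$cm for $\Phi_1$ and $|d_\mu|\lesssim5\times10^{-22}\,e\,$cm for $\Phi_2$.

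The loop functions do not depend on lepton flavour, so they apply unchanged when couplings to electrons or taus are switched on. Relative to LL, the rates of $\mu\to e\gamma$ and $\tau\to\ell\gamma$ increase by 22--26\%. The $m_t$-enhanced contribution to the rate of $Z\to\ell\ell'$ increases by 18--20\%.

All these numbers refer to QCD corrections. A complete fit must also include the one-loop $m_Z^2/M^2$ terms~\cite{Arnan}, which change \eq{bound} by a few per cent, and the QED, electroweak and top-Yukawa logarithms~\cite{ADJMSS}, which can be as large as the effects found here. We have not computed the two-loop matching in those couplings or at order $\lambda^4$, nor the terms of order $\alpha_sm_Z^2/M^2$.

\section{Conclusions}
\label{conclusions}

We have determined the top--leptoquark contributions to lepton dipole moments and to leptonic $Z$ couplings at next-to-leading order in QCD. The results are:
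\begin{itemize}
\item the two-loop $Z$ vertex at zero momentum transfer for arbitrary $m_t/M$, \eq{F1}, and the $W$ vertex at leading power, \eq{FW};
\item the two-loop dipole amplitude for arbitrary $m_t/M$, Eqs.~\eqref{T1} and \eqref{H1}, which connects the limits of Ref.~\cite{DMM};
\item the resummed expressions \eqref{FNLL}--\eqref{HNLL}, including the two-loop matching constants.
\end{itemize}
Analyses based on one-loop matching and LL running miss a positive QCD correction of about 10\% in each amplitude. The correlation between $Z\to\mu^+\mu^-$ and the dipole moments of the muon is much more stable, and \eq{bound} gives the precision that a $Z$ factory needs in order to test it.

\onecolumngrid
\appendix

\section{Two-loop calculation}

\subsection{Building blocks}

We use Euclidean momenta, Feynman gauge and $n=4-2\epsilon$ dimensions, and set $M=1$. No closed fermion loop contributes, so $\gamma_5$ can be taken to anticommute. In this appendix $m$ and $\lambda$ are first renormalized at a common scale $\mu$. For loop momenta $k$ and $l$ we define $s=k^2$, $t=l^2$, $r=k-l$, $K=k+l$ and
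\begin{gather}
d=\frac1{s+x},\qquad D=\frac1{s+1},\qquad b=dD,\qquad w=s\,d^2D,\qquad S(k)=(m-i\slashed k)\,d,\nn
h_m=\log\Big(1+\frac sx\Big),\quad h_M=\log(1+s),\quad L_m=\log\frac{m^2}{\mu^2},\quad L_M=\log\frac{M^2}{\mu^2},\quad \Lambda={\rm Li}_2(1-x).
\end{gather}
A subscript $k$ or $l$ specifies the argument, and a prime on a function denotes its derivative. The symbol $\int_l$ includes a factor $16\pi^2$, so that in four dimensions it equals $\int t\,{\rm d}t$ times an angular average. A plain $\int$ means $\int_0^\infty{\rm d}s$. The inverse lepton propagator receives the term $-N_c\lambda^*\lambda\,G/(16\pi^2)$, where $G(p)=\int_kS(k)D_{k-p}$ at one loop.

All quantities needed below are superficially convergent. Their only divergent subgraphs are one-loop self-energies and vertices. Once these are renormalized, the remaining integrations can be done in four dimensions.

The $\MSb$-subtracted one-loop integrals $B_m=\int_ld_l/r^2$ and $k_\mu B_{1m}=\int_ll_\mu d_l/r^2$ are
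\begin{equation}
B_m=2-L_m-\Big(1+\frac xs\Big)h_m\,,\qquad 2sB_{1m}=(s-x)B_m-x(L_m-1)\,,
\end{equation}
and likewise for $M$. Replacing $d_l$ by $b_l$ gives $C=(B_m-B_M)/u$ and $C_1=(B_{1m}-B_{1M})/u$. Replacing it by $d_l^2$ gives $E=h_m/s$ and $E_1=(1-xE)/s$.

\emph{Quark propagator.} Its inverse is $i\slashed k(1+a\Sigma_V)+m(1+a\Sigma_S)$, with $\Sigma_V=2B_{1m}-1$ and $\Sigma_S=4B_m-2$. Hence
\begin{equation}
s\Sigma_V'=-1+\frac{2x}{s}-\frac{2x^2h_m}{s^2}\,,\qquad s\Sigma_S'=\frac{4xh_m}{s}-4\,.
\end{equation}
The part of the propagator that is even in $\gamma$ matrices is $m\,d\,(1+a\delta_q)$, where
\begin{equation}
\delta_q=d\,\big[(s-x)\Sigma_S-2s\Sigma_V\big]=4-2L_m-2x(4-3L_m)\,d-2\Big(1-\frac xs\Big)h_m\,.
\end{equation}

\emph{Leptoquark propagator.} The self-energy is $-a\int_lK^2D_l/r^2$, with $K^2=2s+2t-r^2$. After on-shell mass renormalization the propagator is $D(1+a\delta_\Phi)$, where
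\begin{equation}
\delta_\Phi=4-2L_M-2\Big(1-\frac1s\Big)h_M\,.
\end{equation}

\emph{Yukawa vertex.} Gluon exchange between the quark and the leptoquark contributes
\begin{equation}
G_{\rm ex}(p)=a\int_k\int_l\frac{1}{r^2}\,S(k)\,i\gamma_\alpha\,S(l)\;D_{k-p}\,(K-2p)_\alpha\,D_{l-p}\,.
\label{Gex}
\end{equation}
At $p=0$ the $l$ integral multiplies $S(k)$ by $aV$. Writing $i\slashed K=S^{-1}(l)+i\slashed k-m$, one finds
\begin{equation}
V=B_M-xC+sC_1+im\slashed k\,(C+C_1)\,.
\end{equation}
The even part of $SV$ is $m\,d\,\delta_Y$, where
\begin{equation}
\delta_Y=B_M+(s-x)C+2sC_1=3-L_M+\frac1u\Big[(2s-x)L-2\frac{s^2-x^2}{s}h_m+2\frac{s^2-1}{s}h_M\Big].
\end{equation}

After partial fractioning, the $s$ integrals below reduce to rational ones and to
\begin{gather}
\int b\,h_M=\frac{\Lambda}{u},\qquad \int b\,h_m=\frac{2\Lambda+L^2}{2u},\qquad \int d^2h_M=\int D^2h_m=\frac Lu,\qquad x\!\int d^2h_m=\int D^2h_M=1,\nn
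\int D^3h_m=\frac{F_0}{2},\qquad x\!\int\frac{d\,h_m}{s}=\frac{\pi^2}{6},\qquad \int_0^R\! d\,h_m\simeq\frac12\log^2\frac Rx,\qquad \int_0^R\! D\,h_M\simeq\frac12\log^2R\,.
\end{gather}
The cutoff $R$ cancels in each combination that occurs.

Finally, we pass to the parameters of the main text with $\lambda^2(\mu)=\lambda^2(M)(1+3aL_M)$ and $m(\mu)=m(m)(1+3aL_m)$. For an amplitude $\lambda^2m^jX$ this amounts to
\begin{equation}
X_1\to X_1+3(L_M+jL_m)X_0+6L_m\,xX_0'\,.
\label{conv}
\end{equation}

\subsection{The $Z$ vertex}
\label{appZ}

Let $\bar P$ project on the chirality of $q$ that enters the Yukawa vertex, and let $P=1-\bar P$. Denote the corresponding $Z$ charges by $\bar z$ and $z$. The $Z$ current is the sum of two pieces. The first is a conserved current in which both chiralities of $q$ carry the charge $\bar z$. By its Ward identity, it cancels against the lepton wave-function renormalization at zero momentum transfer. The second piece is $(z-\bar z)\,\bar q\gamma_\mu Pq$. For both $q=t$ and $q=t^c$, the difference $z-\bar z$ is $+1/2$ for left-handed and $-1/2$ for right-handed leptons.

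Since $\bar PS\gamma_\mu PSP=x\,d^2\gamma_\mu P$, the second piece gives \eq{dg} with $F_0=\int w$. The projectors select the even part of the quark line on each side of the current. The propagator and Yukawa corrections therefore multiply the integrand by $a(\delta_\Phi+2\delta_q+2\delta_Y)$.

The only other diagram corrects the current itself:
\begin{align}
\delta\Gamma_\mu&=a\int_l\frac{d_l^2}{r^2}\Big[2x\gamma_\mu\bar P-(n-2)\slashed l\gamma_\mu\slashed l\,P+4im\,l_\mu\Big]\nn
&\to a\Big\{\big[\gamma_\mu(\Sigma_V-2xE)+2k_\mu\slashed k\,\Sigma_V'\big]P+2xE\,\gamma_\mu\bar P-im\,k_\mu\Sigma_S'\Big\}.
\end{align}
The renormalized form in the second line follows from the vector Ward identity. Indeed, adding the same expression with $P\leftrightarrow\bar P$ must give $a\,\partial_\mu(\slashed k\Sigma_V-im\Sigma_S)$. We insert $\delta\Gamma_\mu$ between $\bar PS$ and $SP$ and average with $k_\mu\slashed k\to s\gamma_\mu/4$ and $\slashed k\gamma_\mu\slashed k\to-s\gamma_\mu/2$. The relative correction is $a\delta_J$, with
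\begin{equation}
\delta_J=\Sigma_V+\frac s2(\Sigma_V'-\Sigma_S')+(s-2x)E=\frac52-L_m-\frac{4x}{s}h_m\,.
\end{equation}
The three integrals are
\begin{align}
\int w\,\delta_\Phi&=(4-2L_M)F_0-\frac{4\Lambda}{u^2}+\frac{2(1+x)L}{u^2}\,,\label{IPhi}\\
2\int w\,\delta_Y&=(6-2L_M)F_0+\frac{8\Lambda}{u^2}-\frac{6xL^2}{u^3}-\frac{2(2-x)L}{u^2}\,,\label{IY}\\
\int w\,(2\delta_q+\delta_J)&=\Big(\frac{21}{2}-5L_m\Big)F_0+2(4-3L_m)\,xF_0'-\frac{4\Lambda+2L^2}{u^2}+\frac4u\,,
\end{align}
where $xF_0'=-2H_0$. The dilogarithms cancel in the sum. After applying \eq{conv} with $j=2$, the scale $\mu$ cancels too:
\begin{equation}
F_1=\Big(\frac{41}{2}-L\Big)F_0+8xF_0'-\frac{2(1+2x)L^2}{u^3}+\frac{(4x-2)L}{u^2}+\frac4u\,.
\end{equation}
This is \eq{F1}.

\subsection{The dipole amplitude}
\label{appDip}

We use the background-field method~\cite{background} with a constant field ${\cal F}_{\mu\nu}=eF_{\mu\nu}$, kept to first order. The covariant momentum of a particle of charge $Q$ obeys $[\Pi_\mu,\Pi_\nu]=-iQ{\cal F}_{\mu\nu}$. Thus $\slashed\Pi^2=\Pi^2+Qf$, with $f=-\frac i2{\cal F}_{\mu\nu}\gamma_\mu\gamma_\nu$. Once the Schwinger phase is removed, operators become functions of $k$, and their product is
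\begin{equation}
X\star Y=XY-\tfrac i2\,Q\,{\cal F}_{\mu\nu}\,\partial_\mu X\,\partial_\nu Y\,.
\label{star}
\end{equation}
The phases of the quark and leptoquark lines combine into that of the lepton, because $Q_q+Q_\Phi=Q_\ell=-1$. The scalar propagator has no term linear in ${\cal F}$. The quark propagator acquires $S_{\cal F}=-\frac12Q_q\,d^2\{m-i\slashed k,f\}$.

The even part of $G$ has the expansion $G(0)+G'p^2+g f$. The first term renormalizes the lepton mass. In the second we write $\Pi^2=\slashed\Pi^2-Q_\ell f$ and remove $\slashed\Pi^2$ with the equation of motion. The coefficient of $f$ is then
\begin{equation}
g-Q_\ell\,G'\equiv-m\,(Q_qT-Q_\ell H)\,.
\end{equation}
An AMM corresponds to the term $Q_\ell\,\delta a_\ell\,f/(2m_\ell)$ in the inverse propagator, which gives \eq{dipole}. At one loop $S_{\cal F}$ yields $T_0=\int w$, and $\partial^2D=-8D^3$ yields $H_0=\int s\,dD^3$.

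\emph{Quark self-energy.} In the background field it gains the term $a\int_l\gamma_\nu S_{\cal F}\gamma_\nu/r^2=iaQ_qE_1\{\slashed k,f\}$. The inverse propagator is therefore its field-free form evaluated at $\slashed k\to\slashed\Pi$, plus the remainder
\begin{equation}
{\cal R}=aQ_q\Big[i\{\slashed k,f\}\big(E_1-\tfrac12\Sigma_V'\big)-m\Sigma_S'f\Big].
\end{equation}
We invert it and average over directions, using $\slashed kf\slashed k\to0$. The even part linear in $f$ is
\begin{equation}
-mQ_qf\Big\{-\big[d(1+a\delta_q)\big]'+a\,d^2N\Big\},\qquad
N=2sE_1-s\Sigma_V'-x\Sigma_S'=3+\frac{2x}{s}-\frac{2x(s+x)}{s^2}h_m\,.
\label{propF}
\end{equation}
On shell $N=1$, which reproduces the Schwinger term of the quark. After an integration by parts, the contribution to $T_1$ is
\begin{equation}
\int\big(dD^2\delta_q+wN\big)=(7-2L_m)F_0+2(4-3L_m)\,xF_0'-\frac{(1+x)(2\Lambda+L^2)}{u^2}+\frac{2L}{u^2}+\frac2u\,.
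\label{Iq}
\end{equation}
The leptoquark self-energy contributes \eq{IPhi}.

\emph{Gluon exchange.} Define $\DI{X}=\int_k\int_lX/r^2$ and $\Delta=st-(k\cdot l)^2$. In the background field, the products along each of the two lines in \eq{Gex} become star products. The terms linear in ${\cal F}$ come from $S_{\cal F}$ and from the two numerators
\begin{gather}
-\tfrac i2Q_q\,{\cal F}_{\mu\nu}\,\partial_\mu S(k)\,i\slashed K\,\partial_\nu S(l)\,D_kD_l\,,\nn
-2iQ_\Phi\,S(k)\,i\gamma_\alpha S(l)\,\Big[(k{\cal F}l)K_\alpha D_k^2D_l^2-(k{\cal F})_\alpha D_k^2D_l-({\cal F}l)_\alpha D_kD_l^2\Big].
\end{gather}
We average over simultaneous rotations of $k$ and $l$, using $k_\mu l_\nu\to\delta_{\mu\nu}\,k\cdot l/4$ and $(k{\cal F}l)\,\slashed k\slashed l\to\Delta\,{\cal F}_{\mu\nu}\gamma_\mu\gamma_\nu/12$. The three contributions to $-g/(ma)$ are, in the same order,
\begin{align}
&Q_q\int w\,\big[2B_M+(s-2x)C+3sC_1\big]=Q_q\Big(2\int w\,\delta_Y-\DI{b_kb_l\,(k\cdot K)\,d_k}\Big),\nn
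&Q_q\,\DI{b_kb_l\big((k\cdot K)\,d_k-\tfrac23\Delta\,d_kd_l\big)}\,,\qquad
Q_\Phi\,\DI{b_kb_l\big(2(k\cdot r)D_k-\tfrac23\Delta\,D_kD_l\big)}\,.
\label{three}
\end{align}
With $s_>=\max(s,t)$ and $s_<=\min(s,t)$, the averages over the relative angle are
\begin{equation}
\Big\langle\frac1{r^2}\Big\rangle=\frac1{s_>},\qquad
\Big\langle\frac{k\cdot l}{r^2}\Big\rangle=\frac{s_<}{2s_>},\qquad
\Big\langle\frac{\Delta}{r^2}\Big\rangle=\frac{s_<}{4}\Big(3-\frac{s_<}{s_>}\Big).
\end{equation}
They satisfy
\begin{equation}
\partial_t\big(t\langle\Delta/r^2\rangle\big)=\tfrac32\,t\,\langle k\cdot r/r^2\rangle\,,\qquad
\partial_s\big(s\langle k\cdot r/r^2\rangle\big)=s\,\langle1/r^2\rangle\,.
\label{ibp}
\end{equation}
We set $Q_\Phi=Q_\ell-Q_q$ and use $d-D=ub$ and $b'=-b(d+D)$. Apart from $2\int w\,\delta_Y$, the coefficient of $Q_q$ in the sum of \eq{three} is
\begin{equation}
\tfrac23u\,\DI{\Delta\,b_k^2b_l'}-2\DI{(k\cdot r)\,b_kD_kb_l}=\DI{(k\cdot r)\,b_k'b_l}=-\DI{b_kb_l}\,.
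\label{Iex}
\end{equation}
Each step is an integration by parts with \eq{ibp}. The remaining integral is
\begin{equation}
\DI{b_kb_l}=\int s\,b\,C=\frac{2\Lambda}{u}-\frac{xL^2}{u^2}\,.
\label{Ibb}
\end{equation}
Adding Eqs.~\eqref{IPhi}, \eqref{IY}, \eqref{Iq} and \eqref{Iex} and applying \eq{conv} with $j=1$ gives
\begin{equation}
T_1=(17-L)F_0+8xF_0'-\frac{(1+5x)L^2}{u^3}+\frac{4xL}{u^2}+\frac2u\,,
\end{equation}
which is \eq{T1}.

\emph{The function $H$.} It is the sum of $-G'/m$, where $G'=\frac18\partial_p^2G$ at $p=0$, and of $a$ times the coefficient of $Q_\Phi$ in \eq{three}. In the self-energy diagrams we route $p$ through the uncorrected line. In the exchange diagram the scalar part of $S(k)i\gamma_\alpha S(l)$ is $mK_\alpha d_kd_l$, so that
\begin{equation}
-\frac{G_{\rm ex}'}{ma}=2\int s\,dD^3\delta_Y+\DI{b_kb_l\big(2(k\cdot K)D_k-K^2(k\cdot l)D_kD_l\big)}\,.
\end{equation}
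Here $K^2$ may be replaced by $4t$, by symmetry and because $\langle k\cdot l\rangle=0$. With $v=dD^2$ we arrive at
\begin{equation}
H_1=\int xs\,d^3D\,\delta_\Phi+\int s\,dD^3(\delta_q+2\delta_Y)+4\DI{(k\cdot l)\,v_kv_l}+\tfrac23\DI{\Delta\,v_kv_l}\,.
\label{Hsum}
\end{equation}
The first integral is $-\frac x2\partial_x$ of \eq{IPhi}. The single integrals are
\begin{align}
\int xs\,d^3D\,\delta_\Phi&=(4-2L_M)H_0+\frac{4x\Lambda-x(5+x)L}{u^3}+\frac{1+x}{u^2}\,,\nn
\int s\,dD^3\delta_q&=(4-2L_m)H_0+2(4-3L_m)\,xH_0'+\frac{x(4\Lambda+2L^2)-(1+5x)L}{u^3}+\frac{1+x}{u^2}\,,\nn
2\int s\,dD^3\delta_Y&=(6-2L_M)H_0-\frac{(1+x)(4\Lambda+xL)}{u^3}+\frac{6x^2L^2}{u^4}+\frac{6-2x}{u^2}\,.
\end{align}
For the double integrals we use $2k\cdot l=s+t-r^2$, which allows the replacement $\Delta\to st-\frac12(s+t)\,k\cdot l$, together with $sv=b-v$ and $uv=b-D^2$. They reduce to \eq{Ibb} and
\begin{equation}
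\DI{b_kD_l^2}=\frac\Lambda u,\qquad \DI{D_k^2D_l^2}=1,\qquad \int sv=\frac1u-\frac{xL}{u^2},\qquad
\DI{(k\cdot l)\,v_kb_l}=\int s^2v\,C_1=\frac1{2u}-\frac{x\Lambda}{u^2}+\frac{x^2L^2}{2u^3}\,.
\end{equation}
The results are
\begin{equation}
\DI{(k\cdot l)\,v_kv_l}=\frac{2\Lambda-3}{2u^2}+\frac{xL}{u^3}+\frac{x^2L^2}{2u^4}\,,\qquad
\DI{\Delta\,v_kv_l}=\frac\Lambda u-\frac{2-x}{2u^2}+\frac{xL}{u^3}-\frac{x^3L^2}{2u^4}\,.
\end{equation}
Inserting them in \eq{Hsum} and applying \eq{conv} with $j=1$ gives
\begin{equation}
H_1=(14-L)H_0+8xH_0'+\frac{2\Lambda}{3u}+\frac{x(6+18x-x^2)L^2}{3u^4}-\frac{(3+19x+6x^2)L}{3u^3}+\frac{4+x}{3u^2}\,,
\end{equation}
which is \eq{H1}.

\section{Renormalization-group improvement}
\label{appRG}

Below $M$ each amplitude is the sum of a local term and of the top loop of a four-fermion operator. That operator contains a chiral vector current for $F$ and a tensor current for $T$. No such operator contributes to $H$. Leptons do not feel QCD, so the operators renormalize like the quark currents they contain.

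Let $c_X$ be the four-fermion coefficient, normalized to one at tree level, and let ${\cal S}_X$ be its renormalized top loop at $\mu=m$. Let $\gamma_X$ describe its mixing into the local operator, and let $\xi_X$ be the local coefficient at $\mu=M$. Integrating the renormalization-group equation of the local coefficient gives
\begin{equation}
X=\int_{m^2}^{M^2}\frac{{\rm d}\mu^2}{\mu^2}\,\gamma_X(\mu)\,c_X(\mu)\Big(\frac{m_t(\mu)}{m}\Big)^{j}+\rho^{\,j}\,\xi_X+c_X(m)\,{\cal S}_X\,,
\label{fact}
\end{equation}
with $j=2$ for $F$ and $j=1$ for $T$ and $H$. For a pole mass $M$ and $\MSb$ couplings, Eq.~(28) of Ref.~\cite{ACG} gives
\begin{equation}
c_F(M)=1+\tfrac{17}{2}a\,,\qquad c_T(M)=1+8a\,.
\end{equation}

\emph{Top loop for $F$.} Vector currents do not contribute at zero momentum, so this loop is proportional to the top contribution to the $Z$ self-energy. According to Eq.~(4) of Ref.~\cite{CKS}, at $\mu=m$ and in our normalization it equals $1/\epsilon+a\,[-3/\epsilon^2+5/(2\epsilon)+1/4]$. The two-loop anomalous dimension is twice the coefficient of the simple pole. Hence $\gamma_F=1+5a$ and ${\cal S}_F=a/4$.

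\emph{Top loop for $T$.} This is the integral of the curly bracket in \eq{propF}, now in $n$ dimensions. Tensor correlators have been studied at two loops~\cite{tensorcorr}, and we derive the term we need in order to fix the scheme. Set $m=\mu=1$ and $c=(n-4)/n$, so that $\slashed kf\slashed k\to csf$. In terms of the unsubtracted functions $\Sigma_S=nB_m$ and $\Sigma_V=(n-2)B_{1m}$,
\begin{equation}
N=(1+c)\,s\big[(6-n)E_1-\Sigma_V'\big]-(1-cs)\big[\Sigma_S'+(n-4)E\big].
\end{equation}
Integrating by parts, the two-loop term $\int_k[-(d\,\delta_q)'+d^2N]$ becomes
\begin{equation}
\int_k\Big\{(6-n)(1+c)\,s\,d^2E_1-(n-4)(1-cs)\,d^2E+d^2\Sigma_S-2(1-cs)\,d^3\Sigma_S-2(1+c)\,s\,d^3\Sigma_V\Big\}.
\end{equation}
Each term reduces to one-loop tadpoles and to the standard vacuum integral
\begin{equation}
\DI{d_k^{\,\alpha}d_l^{\,\beta}}=e^{2\epsilon\gamma_E}\,\frac{\Gamma(\alpha-1+\epsilon)\,\Gamma(\beta-1+\epsilon)}{\Gamma(\alpha)\Gamma(\beta)\,(1-\epsilon)\,(\alpha+\beta-3+2\epsilon)}\,.
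\end{equation}
In units of $e^{2\epsilon\gamma_E}\Gamma(\epsilon)^2$, and up to $O(\epsilon^3)$, the five terms give
\begin{equation}
\big(\epsilon-\tfrac12\epsilon^2\big)+\tfrac12\epsilon^2+\big(2+\epsilon+\epsilon^2\big)+\big(-6\epsilon+2\epsilon^2\big)+\big(-1+\tfrac32\epsilon-\tfrac94\epsilon^2\big)=1-\tfrac52\epsilon+\tfrac34\epsilon^2\,.
\end{equation}
The counterterms of the mass and of the tensor current multiply the one-loop term $e^{\epsilon\gamma_E}\Gamma(\epsilon)$ by $a\,[1-3(1-2\epsilon)]/\epsilon$. The total is $1/\epsilon+a\,[-1/\epsilon^2+7/(2\epsilon)+3/4]$. Hence $\gamma_T=1+7a$ and ${\cal S}_T=3a/4$.

\emph{Matching.} The one-loop results fix $\xi_F=\xi_T=-1$ at lowest order. The one-loop running is ${\rm d}\log m_t/{\rm d}\log\mu^2=-3a$ and ${\rm d}\log c_T/{\rm d}\log\mu^2=a$. Expanding \eq{fact} then predicts the logarithms at order $a$:
\begin{equation}
F_1:\ -3L^2+\big(\tfrac{17}{2}+5+6\big)L\,,\qquad T_1:\ -2L^2+(8+7+3)L\,,\qquad H_1:\ -\tfrac32L\,.
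\end{equation}
They agree with Eqs.~\eqref{F1}, \eqref{T1} and \eqref{H1}. In particular, the coefficient $39/2$ in \eq{Fsmall} is reproduced from published results that did not enter its derivation. The constants determine
\begin{equation}
\xi_F=-1-\tfrac{99}{4}a\,,\qquad \xi_T=-1-\tfrac{95}{4}a\,,\qquad \xi_H=\tfrac12+\big(\tfrac{25}{3}+\tfrac{\pi^2}{9}\big)a\,.
\end{equation}

\emph{Running.} With $A=\alpha_s(\mu)/4\pi$ and six flavours, the known two-loop equations~\cite{mass,tensor,singlet} are
\begin{equation}
\frac{{\rm d}A}{{\rm d}\log\mu^2}=-7A^2-26A^3,\quad
\frac{{\rm d}\log m_t}{{\rm d}\log\mu^2}=-4A-54A^2,\quad
\frac{{\rm d}\log c_T}{{\rm d}\log\mu^2}=\frac43A+\frac{86}{3}A^2,\quad
\frac{{\rm d}\log c_F}{{\rm d}\log\mu^2}=8A^2 .
\end{equation}
The last equation arises because only the axial top current contributes to $F$, and this current has a flavour-singlet component. The light-quark currents generated by the same mixing do not contribute at NLL. The solutions are
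\begin{gather}
\frac{m_t(\mu)}{m}=\Big(\frac{A}{A_t}\Big)^{4/7}\Big[1+\frac{274}{49}(A-A_t)\Big],\qquad
\frac{c_F(\mu)}{c_F(M)}=1-\frac87(A-A_M),\nn
\frac{c_T(\mu)}{c_T(M)}=\Big(\frac{A}{A_M}\Big)^{-4/21}\Big[1-\frac{166}{49}(A-A_M)\Big].
\end{gather}
The integrals in \eq{fact} therefore become
\begin{align}
F:&\quad\int_{A_M}^{A_t}\frac{{\rm d}A}{7A^2}\Big(\frac{A}{A_t}\Big)^{8/7}\Big[1+\frac{1910}{147}A-\frac{548}{49}A_t+\frac{262}{21}A_M\Big],\nn
T:&\quad\eta^{4/21}\int_{A_M}^{A_t}\frac{{\rm d}A}{7A^2}\Big(\frac{A}{A_t}\Big)^{8/21}\Big[1+\frac{1150}{147}A-\frac{274}{49}A_t+\frac{2066}{147}A_M\Big].
\end{align}
Carrying them out gives Eqs.~\eqref{FNLL}--\eqref{HNLL}.

\emph{The $W$ vertex.} For the local dimension-six operators, $SU(2)_L$ invariance implies that the relative shift of the $W$ coupling equals $\delta g_L^\nu-\delta g_L^\ell$. For $\Phi_1$ the neutrino couples to the bottom quark, so $\delta g_L^\nu$ has no $m_t^2$ term at this order. The local terms of $F_W$ and $F$ thus coincide, and so do their normalized four-fermion coefficients. The top loops differ by the difference between the $W$ and $Z$ self-energies at zero momentum. This is the $\rho$-parameter correction, and Eqs.~(2) and (4) of Ref.~\cite{CKS} give
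\begin{equation}
F_W-F=\tfrac12\big(1+\tfrac{17}{2}a\big)\Big[1+a\big(6-\tfrac{2\pi^2}{3}\big)\Big]+O(a^2)\,,
\end{equation}
from which \eq{FW} follows.

\twocolumngrid

\end{document}
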